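\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title[The lower tail of the independence number]{The lower tail of the independence number\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n^{-1/2+\ve}\le p\le 1-\ve$, and let $k_0$ be the first moment estimate for the independence number of $G(n,p)$. We prove that for every fixed $\Delta\ge 3$, the probability that $G(n,p)$ has no independent set of size $k_0-\Delta$ is $\exp\big(-\Theta(n^2p^3/\log^2 n)\big)$. This closes the logarithmic gap left by Krivelevich--Sudakov--Vu--Wormald. For $p=\frac12$, it improves the exponent given by Janson's inequality by a factor of order $\log^2 n$. When $p\to 0$, we also find the leading constant. Both results extend to the lower tail of the number of independent sets. The main tool is a martingale which plants an independent set in a tilted random graph.
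\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Few random variables are as sharply concentrated as the \emph{independence number} of a dense random graph. It is nearly always within one of the largest $k_0$ for which the expected number of independent $k_0$-sets is at least one. How unlikely is it to be smaller by three or four? This probability is a standard test case for concentration inequalities, and yet, to our knowledge, even the order of its logarithm has not been determined.

In this paper we determine this order and, when the edge probability tends to zero, the leading constant. The problem has one history in random graph theory and another in the theory of large deviations. We describe both, and give precise statements in Section~\ref{s:results}.

\subsection*{Random graphs perspective}
The two-point concentration of the independence number $\alpha(G(n,p))$ for fixed $p$ is due to Bollob\'as--Erd\H{o}s \cite{BE} and Matula \cite{Mat}. Its lower tail became important when Bollob\'as \cite{Bol} found the chromatic number of $G(n,p)$. His argument needs a nearly maximum independent set in every large induced subgraph, so the probability of failure has to be very small.

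For $p=\frac12$ and $k=k_0-4$, the martingale argument gives $\Pb(\alpha<k)\le \exp(-cn^2/\log^8 n)$, while \emph{Janson's inequality} \cite{Jan} gives $\exp(-cn^2/\log^4n)$, see \cite[\S7.3, \S10.3]{AS}. Alon and Spencer conjectured a bound on clique packings which would bring the first argument level with the second. This conjecture was disproved by Acan and Kahn \cite{AK}.

Krivelevich, Sudakov, Vu and Wormald \cite{KSVW} studied the problem for $p\gg n^{-2/5}\log^{6/5}n$. They obtained an exponent of order $n^2/(k^4p)$, and showed that it is tight up to logarithmic factors (Theorem~\ref{t:KSVW}). This is the earlier work closest to ours. Our first result (Theorem~\ref{t:order}) closes their gap, in a wider range of~$p$: the true exponent is larger by a factor of order $\log^2n$. In particular, the probability in the previous paragraph is $\exp(-\Theta(n^2/\log^2n))$.

\subsection*{Large deviations perspective}
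Let $X$ be the number of independent $k$-sets, and let $\mu=\Eb X$. There is a simple way to make $X$ small. Raising the edge probability slightly divides $\mu$ by $e^L$, at an entropy cost of about $AL^2$, where $A\sim (1-p)n^2/(pk^4)$. Once the expectation is down to $A$, the \emph{Harris inequality} removes all remaining sets at a cost of $O(A)$. This suggests that
\[
-\log \Pb(X=0)\ \sim\ A\,\log^2(\mu/A).
\]
We prove this formula for $p\to0$ (Theorem~\ref{t:sharp}), and extend it to events $\{X\le x\}$ (Theorem~\ref{t:main}). For fixed $p$, we prove it up to a constant factor.

Statements that a rare event is best explained by a product measure are known as \emph{mean-field approximations}. For counts of a fixed subgraph, they were developed by Chatterjee--Varadhan \cite{CV}, Chatterjee--Dembo \cite{CD} and Eldan \cite{Eld}, among others. For lower tails, Kozma and Samotij \cite{KS} gave an argument based on relative entropy. Our sets have size of order at least $\log n$, and so few of them are present that a constant fraction of the pairs cannot be sacrificed. This puts the problem outside the scope of these results.

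As in \cite{KS}, we use the chain rule for relative entropy to show that most conditional edge probabilities are close to~$p$. We then force a random $k$-set to stay independent as the pairs are exposed, and record the likelihood ratio. If this ratio stays small, we obtain many well spread independent sets. If it grows, the Cauchy--Schwarz inequality shows that much entropy has been spent. The second alternative is the \emph{planting inequality} (Theorem~\ref{t:plant}).

\subsection*{Paper structure}
Section~\ref{s:notation} contains notation and first moment estimates. In Section~\ref{s:results} we state the results, from special to general, together with the short implications between them. The lower bound on the probability is proved in Section~\ref{s:lower}. The upper bound takes up Sections~\ref{s:plant} and~\ref{s:moments}, and the pieces are assembled in Section~\ref{s:proof}. Section~\ref{s:finrem} discusses what remains open.

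\section{Background, definitions and notation}\label{s:notation}

\subsection{Basic notation}
All logarithms are natural, and $y_+:=\max\{y,0\}$. A graph on $[n]=\{1,\ldots,n\}$ is identified with its set of edges, and a \emph{pair} is a $2$-subset of~$[n]$. We write $\Pb_p$ for the law of $G(n,p)$, and $X=X(G)$ for the number of independent $k$-sets in~$G$. Let
\[
q:=1-p,\qquad \mu_j:=\binom nj q^{\binom j2},\qquad k_0:=\max\{j\,:\,\mu_j\ge1\}.
\]
For a given $k$, denote
\[
m:=\binom n2,\quad r:=\binom k2,\quad N:=\binom nk,\quad \mu:=\mu_k=Nq^r,\quad A:=\frac{qm}{2pr^2}\,.
\]

\subsection{Standing assumptions}
Throughout the paper, $0<\ve\le\frac12$ and $C>0$ are fixed, and
\begin{equation}\label{eq:ass}
n^{-1/2+\ve}\le p\le 1-\ve,\qquad k=k_0-\Delta,\qquad 0\le \Delta\le Cp^{-1/2}.
\end{equation}
All other parameters may depend on $n$, which tends to infinity along an arbitrary sequence. Implied constants depend only on $\ve$ and~$C$.

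\begin{lemma}\label{l:first}
We have:
\begin{equation}\label{eq:first}
kp=\Theta(\log n),\qquad k^2/n\le n^{-2\ve+o(1)},\qquad q^k=\Theta(k^2/n^2).
\end{equation}
Moreover, $A=\Theta\big(n^2/(k^3\log n)\big)\to\infty$, and there are constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:mu}
(c_1n/k)^{\Delta}\ \le\ \mu\ \le\ (c_2n/k)^{\Delta+1}.
\end{equation}
In particular, $\log\mu=O(p^{-1/2}\log n)=O(k\sqrt p)$.
\end{lemma}

\begin{proof}
Apply $(n/j)^j\le\binom nj\le(en/j)^j$ to the inequalities $\mu_{k_0}\ge1>\mu_{k_0+1}$. This gives
\[
k_0\log(1/q)\ =\ 2\log(n/k_0)+O(1).
\]
Since $\log(1/q)=\Theta(p)$, we obtain \eqref{eq:first} for $k_0$. Since $\Delta p=O(1)$ and $\Delta=o(k_0)$, the same estimates hold uniformly for all $j$ between $k$ and $k_0$. For these $j$, we have
\[
\frac{\mu_j}{\mu_{j+1}}\ =\ \frac{j+1}{n-j}\,q^{-j}\ =\ \Theta(n/k),
\]
which implies \eqref{eq:mu}. The remaining claims follow from \eqref{eq:first} and \eqref{eq:mu}.
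\end{proof}

\subsection{Entropy and correlation}
The \emph{relative entropy} of a law $\nu$ on graphs is
\[
\KL(\nu\,\|\,\Pb_p)\ :=\ \sum_G\nu(G)\log\frac{\nu(G)}{\Pb_p(G)}\ \ge\ 0.
\]
For numbers $p',p\in(0,1)$, we write $\KL(p'\,\|\,p)$ for the relative entropy of the two Bernoulli laws. Let $e_1,\ldots,e_m$ be an ordering of the pairs, let $G\sim\nu$, and let $p_t$ be the conditional probability that $e_t\in G$, given $G\cap\{e_1,\ldots,e_{t-1}\}$. The \emph{chain rule} states that
\begin{equation}\label{eq:chain}
\KL(\nu\,\|\,\Pb_p)\ =\ \sum_{t=1}^m\Eb\,\KL(p_t\,\|\,p).
\end{equation}
The second derivative of $y\mapsto\KL(y\,\|\,p)$ is $1/(y(1-y))$, so
\begin{equation}\label{eq:quad}
\KL(p'\,\|\,p)\ \ge\ \frac{(p'-p)^2}{2p'q}\qquad\text{for all }\ p'\ge p.
\end{equation}
Finally, the \emph{Harris inequality} \cite{Har} states that $\Pb_p(\bigcap_i\mathcal A_i)\ge\prod_i\Pb_p(\mathcal A_i)$, whenever the events $\mathcal A_i$ are closed under adding edges.

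\section{Lower tails}\label{s:results}

\subsection{Order of magnitude}
We quote the following result for comparison only.

\begin{thm}[Krivelevich--Sudakov--Vu--Wormald \cite{KSVW}]\label{t:KSVW}
Let $n^{-2/5}\log^{6/5}n\ll p\le1-\ve$. For a suitable constant $\Delta$, we have:
\[
-\log\Pb_p(\alpha<k_0-\Delta)\ =\ \Omega\Big(\frac{n^2}{k_0^4\,p}\Big)\ =\ \Omega\Big(\frac{n^2p^3}{\log^4n}\Big).
\]
\end{thm}

Our first theorem gives the correct power of the logarithm.

\begin{thm}\label{t:order}
Assume \eqref{eq:ass}, and let $\Delta\ge3$. Then:
\[
-\log\Pb_p(\alpha<k_0-\Delta)\ =\ \Theta\Big(\frac{\Delta^2n^2p^3}{\log^2n}\Big).
\]
\end{thm}

Taking complements, we obtain the classical case.

\begin{cor}
For every fixed $\Delta\ge3$, the probability that $G(n,\frac12)$ has no clique of size $k_0-\Delta$ is $\exp\big(-\Theta(n^2/\log^2n)\big)$.
\end{cor}

\subsection{The leading constant}
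When $p\to0$, we can say more.

\begin{thm}\label{t:sharp}
Assume \eqref{eq:ass}, and let $2\le\Delta=o(p^{-1/2})$. Then:
\begin{equation}\label{eq:sharp}
-\log\Pb_p(\alpha<k)\ \sim\ A\,\log^2(\mu/A).
\end{equation}
\end{thm}

Note that for $p\to0$, this covers every fixed $\Delta\ge2$. For growing $\Delta$, the tail is Gaussian.

\begin{cor}\label{c:gauss}
Assume \eqref{eq:ass}, and let $\Delta\to\infty$ with $\Delta=o(p^{-1/2})$. Then:
\[
-\log\Pb_p(\alpha<k_0-\Delta)\ \sim\ \frac{\Delta^2n^2p^3}{16\log^2(np)}\,.
\]
\end{cor}

\begin{proof}[Proof of {\rm[Theorem~\ref{t:sharp} $\Longrightarrow$ Corollary~\ref{c:gauss}]}]
By Lemma~\ref{l:first}, we have $k\sim2\log(np)/p$ and $\log(\mu/A)\sim\Delta\log(np)$. Substitute these and $A\sim n^2/(pk^4)$ into \eqref{eq:sharp}.
\end{proof}

\subsection{Main results}
For $x\ge0$, denote
\[
\la\ :=\ -\log\Pb_p(X\le x)\qquad\text{and}\qquad L\ :=\ \log\frac{\mu}{x+A}\,.
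\]
By Lemma~\ref{l:first}, we always have $L\le O(k\sqrt p)$.

\begin{thm}\label{t:main}
Assume \eqref{eq:ass}, and suppose that $L\ge\ve\log k$. Then:
\begin{equation}\label{eq:main1}
\Omega(AL^2)\ \le\ \la\ \le\ (1+o(1))\,AL^2.
\end{equation}
If, in addition, $L=o(k\sqrt p)$, then
\begin{equation}\label{eq:main2}
\la\ \sim\ AL^2.
\end{equation}
\end{thm}

\begin{proof}[Proof of {\rm[Theorem~\ref{t:main} $\Longrightarrow$ Theorems~\ref{t:order} and~\ref{t:sharp}]}]
Take $x=0$. For $\Delta\ge2$, Lemma~\ref{l:first} gives
\[
\mu/A\ \ge\ (c_1n/k)^{\Delta-2}\cdot\Omega(k\log n).
\]
Thus $L\ge\log k$ for large $n$. We also have $L=O(\Delta\log n)$, and $L=\Theta(\Delta\log n)$ when $\Delta\ge3$. Since $A=\Theta(n^2p^3/\log^4n)$, Theorem~\ref{t:order} follows from \eqref{eq:main1}. If $\Delta=o(p^{-1/2})$, then $L=o(k\sqrt p)$, and Theorem~\ref{t:sharp} follows from \eqref{eq:main2}.
\end{proof}

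The asymptotic formula also determines how many extra edges the conditioned graph has.

\begin{cor}\label{c:edges}
Under the assumptions of \eqref{eq:main2}, let $G$ be $G(n,p)$ conditioned on $X\le x$. Then:
\[
\frac{|G|-pm}{qmL/r}\ \longrightarrow\ 1\qquad\text{in probability.}
\]
\end{cor}

Theorem~\ref{t:main} and Corollary~\ref{c:edges} are proved in Section~\ref{s:proof}. From now on we assume that $L\ge\ve\log k$. In particular, $L\to\infty$ and $0<\la<\infty$.

\section{The lower bound}\label{s:lower}

In this section we carry out the change of measure described in the introduction.

\begin{prop}\label{p:lower}
We have $\la\le(1+o(1))AL^2$.
\end{prop}

\begin{proof}
Let $q':=q\exp(-(L+\log4)/r)$ and $p':=1-q'$. Under $\Pb_{p'}$, the expectation of $X$ is $(x+A)/4$. We claim that for large $n$,
\begin{equation}\label{eq:tilted}
\Pb_{p'}(X\le x)\ \ge\ e^{-A}.
\end{equation}
If $x\ge A$, this follows from Markov's inequality. If $x<A$, the Harris inequality gives
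\[
\Pb_{p'}(X=0)\ \ge\ \big(1-(q')^r\big)^N\ \ge\ e^{-2N(q')^r}\ \ge\ e^{-A}.
\]

Let $z:=p'-p$. Since $L=O(k\sqrt p)$ and $k\sqrt p\to\infty$, we have $z\sim qL/r=o(p)$ and $mz^2/(2pq)\sim AL^2$. Let $R$ be the density of $\Pb_{p'}$ with respect to $\Pb_p$. For fixed $a>1$, its $a$-th moment under $\Pb_p$ is
\[
\Eb R^a\ =\ \big(p(1+z/p)^a+q(1-z/q)^a\big)^m\ =\ \exp\big((a(a-1)+o(1))AL^2\big).
\]
By \eqref{eq:tilted} and H\"older's inequality, $e^{-A}\le e^{-\la(a-1)/a}\,(\Eb R^a)^{1/a}$. Therefore,
\[
\la\ \le\ (a+o(1))AL^2+\tfrac{a}{a-1}A\ =\ (a+o(1))AL^2.
\]
Since $a>1$ is arbitrary, the result follows.
\end{proof}

\section{The planting inequality}\label{s:plant}

\subsection{The statement}\label{ss:plant-state}
The construction depends on two parameters, $0<b\le\frac12$ and $\ell>0$.

\smallskip\noindent\emph{The tilted measure.}
Let $\tau(G)$ be the least number of edges one must add to $G$ to obtain a graph with $X\le x$. Define
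\[
\nu(G)\ :=\ \frac1Z\,e^{-b\tau(G)}\,\Pb_p(G),
\]
where $Z$ is the normalizing constant. We have $Z\ge\Pb_p(X\le x)$, and so
\begin{equation}\label{eq:budget}
\KL(\nu\,\|\,\Pb_p)+b\,\Eb_\nu\tau\ =\ -\log Z\ \le\ \la.
\end{equation}

\smallskip\noindent\emph{The exposure.}
Give the pairs independent uniform labels in $[0,1]$, and list them as $e_1,\ldots,e_m$ in increasing order of labels. We generate $G\sim\nu$ one pair at a time, with conditional probabilities $p_t$ as in \eqref{eq:chain}. Adding an edge decreases $\tau$ by $0$ or~$1$. Hence
\begin{equation}\label{eq:odds}
\frac pq\ \le\ \frac{p_t}{1-p_t}\ \le\ e^b\,\frac pq\,.
\end{equation}
Define $d_t$ by $1-p_t=qe^{-d_t}$. By \eqref{eq:odds},
\begin{equation}\label{eq:d}
0\ \le\ d_t\ \le\ \log(q+pe^b)\ \le\ 2bp\ \le\ 2b\log(1/q).
\end{equation}
Along with $G$ we generate a subgraph $H$. At step $t$, we put $e_t$ in both graphs with probability $p$, only in $G$ with probability $p_t-p$, and in neither with probability $1-p_t$. Then $H\subseteq G$, and $H$ has law $\Pb_p$. Let $\mathcal F_t$ be generated by all the labels and the first $t$ steps. Note that $d_t$ is $\mathcal F_{t-1}$-measurable.

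\smallskip\noindent\emph{The weights.}
We say that a $k$-set $K$ is \emph{isolated} in a graph if
\begin{enumerate}
\item[(I1)] every vertex outside $K$ has a neighbor in $K$, and
\item[(I2)] every $k$-set $K'\ne K$ with $|K\cap K'|\ge k^{2/3}$ spans an edge not contained in $K$.
\end{enumerate}
This property does not depend on the pairs inside $K$. Let $\gamma$ be its probability under $\Pb_p$, and let $g_t(K)$ be the conditional probability, given $\mathcal F_t$, that $K$ is isolated in $H$. Condition (I1) keeps the second moment under control when $p$ is small. Conditions of this type were used for the same purpose by Bohman and Hofstad \cite{BH}.

For a set $B$ of pairs and a $k$-set $K$, define
\[
U_t(B)\ :=\prod_{u\le t,\ e_u\in B}\frac{\one\{e_u\notin G\}}{1-p_u}\,,\qquad
D_t(K)\ :=\sum_{u\le t,\ e_u\subset K}d_u\,.
\]
We write $U_t(K)$ for $U_t\big(\binom K2\big)$. Finally, let
\[
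w_t(K)\ :=\ \frac1N\,U_t(K)\,g_t(K)\,\one\{D_t(K)\le\ell\},
\]
\[
Y_t\ :=\ \sum_{K\supset e_t}w_{t-1}(K),\qquad W\ :=\ \sum_Kw_m(K).
\]

\begin{thm}[planting inequality]\label{t:plant}
In the notation above, we have:
\[
\ell\,(\gamma-\Eb W)\ \le\ \bigg(\frac{2p\,e^{3b}}{q}\,\la\cdot\Eb\sum_{t=1}^mY_t^2\bigg)^{1/2}.
\]
\end{thm}

\subsection{The proof}
We first record the effect of the factor $U_t(B)$.

\begin{lemma}\label{l:plant}
Condition on the labels. For every set $B$ of pairs, $U_t(B)$ is a martingale with mean~$1$. Moreover, for every $k$-set $K$, we have:
\[
\Eb\big[U_t(B)\,g_t(K)\big]\ =\ \Pb_p\big(K\text{ is isolated}\ \big|\ \text{no pair in }B\cap\{e_1,\ldots,e_t\}\text{ is an edge}\big).
\]
\end{lemma}

\begin{proof}
Each factor of $U_t(B)$ has conditional mean $1$, which gives the first claim. Now reweight the first $t$ steps by $U_t(B)$. A step with $e_u\in B$ then always puts $e_u$ in neither graph. The other steps keep their transition probabilities, so they put $e_u$ in $H$ with probability $p$, regardless of the past. This gives the second claim.
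\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plant}]
Let $M_t(K):=U_t(K)g_t(K)/N$. The martingale $U_t(K)$ moves only when $e_t\subset K$, and the martingale $g_t(K)$ moves only when $e_t\not\subset K$. Thus $M_t(K)$ is a nonnegative martingale with mean $\gamma/N$.

By summing up to and including the first time $D_t(K)$ exceeds $\ell$, we see that
\[
\ell\cdot\one\{D_m(K)>\ell\}\ \le\sum_{t\,:\,e_t\subset K}d_t\,\one\{D_{t-1}(K)\le\ell\}.
\]
The $t$-th term is $\mathcal F_{t-1}$-measurable. Multiply by $M_m(K)$, take expectations, and sum over $K$. This gives
\begin{equation}\label{eq:markov}
\ell\,(\gamma-\Eb W)\ \le\ \Eb\sum_td_tY_t\ \le\ \Big(\Eb\sum_td_t^2\Big)^{1/2}\Big(\Eb\sum_tY_t^2\Big)^{1/2}.
\end{equation}
By \eqref{eq:odds}, we have $p_t\le pe^b$ and $1-p_t\ge qe^{-b}$. Together with \eqref{eq:quad}, this implies
\[
d_t^2\ \le\ \Big(\frac{p_t-p}{1-p_t}\Big)^2\ \le\ \frac{2p\,e^{3b}}q\,\KL(p_t\,\|\,p).
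\]
By \eqref{eq:chain} and \eqref{eq:budget}, we conclude that $\Eb\sum_td_t^2\le2pe^{3b}\la/q$. Substitute this into \eqref{eq:markov}.
\end{proof}

\section{Moment estimates}\label{s:moments}

We now estimate the three quantities $\gamma$, $\Eb\sum_tY_t^2$ and $\Eb W$ in the planting inequality. In this section we assume that $b=o(1)$.

\subsection{Overlaps}
Let $P_j$ be the probability that two independent uniform $k$-sets have exactly $j$ common vertices. Let $\theta:=\ve/2$. We use the convention $0^0=1$.

\begin{lemma}\label{l:overlap}
There is a constant $c>0$ such that for large $n$, we have:
\begin{alignat}{2}
P_j\,\tbinom j2\,q^{-(1+2b)\left(\binom j2-1\right)}\ &\le\ \frac{r^2}m\,n^{-c(j-2)}\qquad&&\text{for }\ 2\le j\le(1-\theta)k,\label{eq:far}\\
P_{k-i}\,q^{-\binom{k-i}2}\,(pi)^i\ &\le\ \frac1\mu\,n^{-ci}&&\text{for }\ 0\le i<\theta k.\label{eq:close}
\end{alignat}
\end{lemma}

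\begin{proof}
For \eqref{eq:far}, write $j=h+2$. A uniform $k$-set contains $j$ given vertices with probability at most $(r/m)(k/n)^h$. Since $\binom kj\binom j2=r\binom{k-2}h$, we have
\[
P_j\tbinom j2\ \le\ \frac{r^2}m\tbinom{k-2}h(k/n)^h.
\]
This settles the case $h=0$. Note that $\binom j2-1=h(h+3)/2$. Thus, for $h\ge1$, the left side of \eqref{eq:far} is at most $(r^2/m)e^{hf(h)}$, where
\[
f(h)\ :=\ \log\frac{ek^2}{hn}+(1+2b)\,\frac{h+3}2\,\log\frac1q\,.
\]
The function $f$ is convex. By \eqref{eq:first}, we have
\[
f(1)\le-(2\ve-o(1))\log n\qquad\text{and}\qquad f\big((1-\theta)k\big)=-(\theta+o(1))\log(n/k).
\]
Hence $f(h)\le-c\log n$ in the whole range.

For \eqref{eq:close}, use $(i!)^2\ge i^i$ and $r-\binom{k-i}2\ge i(k-i)$. The left side multiplied by $\mu$ is
\[
\tbinom ki\tbinom{n-k}i\,q^{r-\binom{k-i}2}(pi)^i\ \le\ \big(pkn\,q^{(1-\theta)k}\big)^i.
\]
By \eqref{eq:first}, the base is at most $O(\log n)\,(k^2/n)\,n^{2\theta}\le n^{-\ve+o(1)}$.
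\end{proof}

\begin{lemma}\label{l:gamma}
We have $\gamma=1-o(1)$.
\end{lemma}

\begin{proof}
Condition (I1) fails with probability at most $nq^k=o(1)$. Let $|K\cap K'|=j=k-i$. The probability that all edges spanned by $K'$ lie inside $K$ is $q^{r-\binom j2}$. Given this, (I1) requires each vertex of $K'\smallsetminus K$ to have a neighbor in $K\smallsetminus K'$, which has probability at most $(pi)^i$. So the probability that (I1) holds and (I2) fails is at most
\[
\mu\sum_{k^{2/3}\le j\le(1-\theta)k}P_j\,q^{-\binom j2}\ +\ \mu\sum_{1\le i<\theta k}P_{k-i}\,q^{-\binom{k-i}2}(pi)^i.
\]
The second term is $o(1)$ by \eqref{eq:close}. The first is $O\big(\mu\,n^{-c(k^{2/3}-2)}\big)$ by \eqref{eq:far}. This is also $o(1)$, since $\mu\le n^{O(\sqrt k)}$ by Lemma~\ref{l:first}.
\end{proof}

\subsection{The second moment}

\begin{lemma}\label{l:second}
We have:
\[
\Eb\sum_{t=1}^mY_t^2\ \le\ (1+o(1))\,\frac{r^2}m\ +\ O\Big(\frac{e^\ell}{p\mu}\Big).
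\]
\end{lemma}

\begin{proof}
The left side is the sum of $\Eb[w_{t-1}(K)\,w_{t-1}(K')]$ over all $K,K'$ and all pairs $e\subset K\cap K'$, where $t$ is defined by $e_t=e$. Fix $K$, $K'$ and $e$. Let $j=k-i:=|K\cap K'|$ and $B:=\binom K2\cup\binom{K'}2$. Let $a$ be the number of pairs in $K\cap K'$ exposed before $e$, and let $S$ be the sum of $d_u$ over these pairs. Then
\begin{equation}\label{eq:product}
U_{t-1}(K)\,U_{t-1}(K')\ =\ U_{t-1}(B)\,q^{-a}\,e^{S}.
\end{equation}

Suppose first that $j\le(1-\theta)k$. We have $e^S\le q^{-2ba}$ by \eqref{eq:d}, and $a\le\binom j2-1$. By Lemma~\ref{l:plant},
\[
\Eb\big[w_{t-1}(K)\,w_{t-1}(K')\big]\ \le\ N^{-2}\,q^{-(1+2b)\left(\binom j2-1\right)}.
\]
By \eqref{eq:far}, these terms contribute at most $(1+o(1))\,r^2/m$ in total.

Suppose now that $i<\theta k$. If $w_{t-1}(K)\ne0$, then $S\le D_{t-1}(K)\le\ell$. For $v\in K'\smallsetminus K$, let $f_v$ be the number of pairs between $v$ and $K\cap K'$ exposed after $e$. If no pair of $B$ exposed before $e$ is an edge, then only $i+f_v$ pairs can join $v$ to $K$. By \eqref{eq:product}, Lemma~\ref{l:plant} and (I1), we obtain
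\[
\Eb\big[w_{t-1}(K)\,w_{t-1}(K')\ \big|\ \text{labels}\big]\ \le\ N^{-2}\,e^\ell\,q^{-a}\prod_{v\in K'\smallsetminus K}p\,(i+f_v).
\]
We average over the labels. Given that $e$ has label $1-\delta$, the other pairs come after $e$ independently, with probability $\delta$ each. The variables $a$ and $f_v$ depend on disjoint sets of pairs. So the conditional mean of $q^{-a}\prod_vp(i+f_v)$ is
\[
\Big(\frac{1-\delta p}q\Big)^{\binom j2-1}\big(p(i+\delta j)\big)^i\ \le\ q^{-\binom j2}\,(pi)^i\,\exp\Big(\delta j-\delta p\big(\tbinom j2-1\big)\Big).
\]
Since $j\ge3k/4$ and $kp\to\infty$, the last factor is at most $e^{-\delta pr/4}$ for large $n$. Its integral over $\delta\in[0,1]$ is at most $4/(pr)$, and there are at most $r$ choices of $e$. By \eqref{eq:close}, these terms contribute at most
\[
\frac{4e^\ell}p\sum_{0\le i<\theta k}P_{k-i}\,q^{-\binom{k-i}2}(pi)^i\ =\ O\Big(\frac{e^\ell}{p\mu}\Big).\qedhere
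\]
\end{proof}

\subsection{Higher moments}
The final weights are supported on independent sets of $G$. We show that they are spread so evenly that a few new edges can destroy only a small amount of weight.

\begin{lemma}\label{l:cover}
Let $s:=\lceil3\log k\rceil$. Then:
\[
\Eb W\ \le\ \frac{xe^\ell}\mu\ +\ \frac\la b\Big(\frac{se^\ell}\mu+\frac{6r}{q^2m}\Big)\ +\ o(1).
\]
\end{lemma}

\begin{proof}
Write $w:=w_m$. If $w(K)>0$, then $K$ is independent in $G$, hence in $H$, and $K$ is isolated in $H$. Moreover,
\[
w(K)\ \le\ N^{-1}q^{-r}e^{\ell}\ =\ e^\ell/\mu\ =:\ w_*\,.
\]
By (I2), two distinct sets of positive weight have fewer than $k^{2/3}$ common vertices.

For a pair $e$, let $W_e:=\sum_{K\supset e}w(K)$ and $V_e:=(W_e-sw_*)_+$. We claim that for large $n$,
\begin{equation}\label{eq:high}
\Eb V_e^s\ \le\ y^s,\qquad\text{where}\quad y:=\frac{2r}{q^2m}\,.
\end{equation}
Choosing the sets one at a time, we see that
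\[
V_e^s\ \le\ \sum w(K_1)\cdots w(K_s),
\]
where the sum is over sequences of distinct $k$-sets containing $e$. We may restrict it to sequences whose pairwise intersections are smaller than $k^{2/3}$. For such a sequence, let
\[
h_a+2\ :=\ \big|K_a\cap(e\cup K_1\cup\cdots\cup K_{a-1})\big|,\qquad 1\le a\le s,
\]
so that $0\le h_a\le sk^{2/3}$. At most $\binom{h_a+2}2$ pairs of $K_a$ lie in an earlier set, and $1-p_t\ge q^2$ by \eqref{eq:d}. Applying Lemma~\ref{l:plant} to $B=\bigcup_a\binom{K_a}2$, we get
\[
\Eb\big[w(K_1)\cdots w(K_s)\big]\ \le\ N^{-s}\prod_{a=1}^sq^{-2-h_a(h_a+3)}.
\]
Given $K_1,\ldots,K_{a-1}$, the number of choices of $K_a$ with $h_a=h$ is at most $N\,(r/m)\,(sk^2/n)^h$. Summing over $K_s,\ldots,K_1$ in turn gives
\[
\Eb V_e^s\ \le\ \bigg(\frac r{q^2m}\sum_{0\le h\le sk^{2/3}}\Big(\frac{sk^2}n\,q^{-(h+3)}\Big)^h\bigg)^s.
\]
Here $h=o(k)$, so $q^{-(h+3)}=n^{o(1)}$ by \eqref{eq:first}. The inner sum is thus $1+o(1)$, which proves \eqref{eq:high}.

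Now let $F$ be a set of $\tau(G)$ pairs with $X(G\cup F)\le x$. All but at most $x$ sets of positive weight contain a pair from $F$. Since $V_e\le3y+(3y)^{1-s}V_e^s$, we have
\[
W\ \le\ xw_*+\sum_{e\in F}W_e\ \le\ xw_*+\tau(G)\,(sw_*+3y)+(3y)^{1-s}\sum_{e}V_e^s,
\]
where the last sum is over all pairs. By \eqref{eq:budget}, we have $\Eb\tau(G)\le\la/b$. By \eqref{eq:high}, the expectation of the last term is at most $3^{1-s}my=O(k^23^{-s})=o(1)$.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:main}}
The estimates above combine as follows.

\begin{prop}\label{p:upper}
Fix $\eta>0$. Suppose that $0<\ell\le(1-\eta)L$ and $\ell=o(k\sqrt p)$. Then $\la\ge(1-o(1))A\ell^2$.
\end{prop}

\begin{proof}
We may assume that $\la\le A\ell^2$. Use the construction in \S\ref{ss:plant-state} with
\[
b\ :=\ \max\Big\{\frac\ell{k\sqrt p}\,,\ \frac1L\Big\}\ =\ o(1).
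\]
By the definition of $L$,
\begin{equation}\label{eq:room}
(x+A)\,e^\ell/\mu\ =\ e^{\ell-L}\ \le\ e^{-\eta L}.
\end{equation}
Since $s=O(\log k)=O(L)$, the three main terms in Lemma~\ref{l:cover} satisfy
\[
\frac{xe^\ell}\mu\le e^{-\eta L},\qquad
\frac\la b\cdot\frac{se^\ell}\mu=O\big(L^4e^{-\eta L}\big),\qquad
\frac\la b\cdot\frac{6r}{q^2m}=O\Big(\frac{\ell^2}{bk^2p}\Big)=O(b).
\]
Hence $\Eb W=o(1)$. Next, $r^2/m=q/(2pA)$. By Lemma~\ref{l:second} and \eqref{eq:room}, this gives
\[
\Eb\sum_tY_t^2\ \le\ (1+o(1))\,\frac q{2pA}\,.
\]
Theorem~\ref{t:plant} and Lemma~\ref{l:gamma} now imply that $(1-o(1))\,\ell\le(\la/A)^{1/2}$.
\end{proof}

The upper bound on $\la$ in Theorem~\ref{t:main} is Proposition~\ref{p:lower}. If $L=o(k\sqrt p)$, apply Proposition~\ref{p:upper} with $\ell=(1-\eta)L$, for arbitrarily small $\eta$. This proves \eqref{eq:main2}.

Finally, suppose that the lower bound in \eqref{eq:main1} fails. Then $\zeta:=\la/(AL^2)\to0$ along some admissible sequence of parameters. Let $\ell:=\zeta^{1/4}L$. Since $L=O(k\sqrt p)$, Proposition~\ref{p:upper} applies and gives $\zeta\ge(1-o(1))\zeta^{1/2}$, a contradiction. \qed

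\subsection{Proof of Corollary~\ref{c:edges}}
Let $z:=qL/r$ and $\xi:=(|G|-pm)/(mz)$. For $\sigma\in\{\frac12,-\frac12\}$, let $q':=qe^{-\sigma L/r}$ and $p':=1-q'$. Then $p'-p\sim\sigma z=o(p)$.

We check that \eqref{eq:main2} applies to $p'$, with the same $k$ and $x$. Passing from $p$ to $p'$ replaces $\mu$ by $\mu e^{-\sigma L}$, multiplies $A$ by $1+o(1)$, and replaces $L$ by $(1-\sigma)L+o(1)$. Since $(q')^k=\Theta(q^k)$, the new ratios $\mu_{j+1}/\mu_j$ are $O(k/n)$ for all $j\ge k$. Since $1\le\mu e^{-\sigma L}\le\mu^{3/2}$, the new value of $k_0$ lies between $k$ and $k+O(p^{-1/2})$. So the assumptions hold, with different constants $\ve$ and $C$. Therefore,
\begin{equation}\label{eq:ratio}
\frac{\Pb_{p'}(X\le x)}{\Pb_p(X\le x)}\ =\ \exp\big((2\sigma-\sigma^2+o(1))AL^2\big).
\end{equation}
The density of $\Pb_{p'}$ with respect to $\Pb_p$ equals $\exp\big(\beta\xi-m\KL(p\,\|\,p')\big)$, where
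\[
\beta\ :=\ mz\log\frac{p'q}{pq'}\ \sim\ 2\sigma AL^2\qquad\text{and}\qquad m\KL(p\,\|\,p')\ \sim\ \sigma^2AL^2.
\]
The left side of \eqref{eq:ratio} is the mean of this density for the conditioned graph. Hence $\Eb\,e^{\beta(\xi-1)}=e^{o(AL^2)}$. Markov's inequality, applied for both signs of $\sigma$, shows that $\xi\to1$ in probability. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
For fixed $p$ and fixed $\Delta\ge3$, we have determined the order of the exponent but not its leading constant. We conjecture that \eqref{eq:sharp} holds in this case as well. The assumption $\ell=o(k\sqrt p)$ is needed only because Lemma~\ref{l:cover} gives nothing once $\la/b$ exceeds $m/r$. Our weights show that at least of order $m/r$ new edges are needed to destroy all independent $k$-sets. To find the constant in this way, one would need to beat this bound by an unbounded factor.

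\subsection{}
For $p$ polynomially smaller than $n^{-1/2}$, maximum independent sets come in large clusters, and $k_0$ no longer locates the independence number up to a constant. Bohman and Hofstad \cite{BH} proved two-point concentration for $p>n^{-2/3+\ve}$ by counting \emph{augmented independent sets} instead. We expect \eqref{eq:sharp} to hold in their range, with $\mu$ replaced by the expected number of these sets. Note that $A$ is of order one when $p=n^{-2/3+o(1)}$.

\subsection{}
Theorem~\ref{t:main} does not cover the window $\mu=\Theta(A)$, where the two costs in Section~\ref{s:lower} are comparable. It is natural to ask whether in this window
\[
-\log\Pb_p(X=0)\ \sim\ \min_{\ell\ge0}\,\big(A\ell^2+\mu e^{-\ell}\big).
\]
This would connect the Poisson exponent $\mu$ with the exponent in \eqref{eq:sharp}.

\end{document}
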